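\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\wC}{{\widetilde C}}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HP}{{\it HP}}
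\DeclareMathOperator{\Spec}{Spec}

\title{Semialgebraic splines with tangent or singular edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension in large degree of spaces of bivariate semialgebraic splines, without assuming
that the edges are generic. Suppose that the cell decomposition has one interior vertex and that the
edge curves are smooth at the points common to all of them. Each such point then contributes the
minimum of an explicit integer quadratic form, whose coefficients are the orders of contact of the curves.
For an arbitrary decomposition with arbitrarily singular curves, we determine the Hilbert polynomial of
the module of $C^r$ splines up to an additive constant that is bounded independently of $r$.
An example with three cusps shows that no formula in the equisingularity types of the curves can remove
this error. For one interior vertex we also give a sharp bound on the postulation number.
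\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a cell complex in the plane whose edges are arcs of algebraic curves.
The $C^r$ functions that restrict to a polynomial of degree at most $d$ on each face of $\Delta$ form a
vector space $C^r_d(\Delta)$ of \emph{semialgebraic splines}.
For large $d$ its dimension is a quadratic polynomial in $d$.
The difficult coefficient is the constant term, which is a sum of local multiplicities at the points
where the curves meet.

These spaces were introduced by Wang~\cite{Wang} and studied with sheaf cohomology by
Stiller~\cite{Stiller}. DiPasquale, Sottile, and Sun~\cite{DSS} treated them with the homological methods of
Billera, Rose, Schenck, and Stillman~\cite{Billera,BR,SS}.
For one interior vertex they found the Hilbert polynomial when the curves lie in a pencil, and
when the curves are smooth with distinct tangents at the vertex and have no other common
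point~\cite[Thm.~4.1]{DSS}.
DiPasquale and Sottile~\cite{DS} extended these two cases to many vertices. The second extension keeps the same
hypotheses at each vertex and adds an acyclicity condition from~\cite{McS}.
Tangent curves lie outside these results, apart from those coming from a pencil.
For three curves of which two are simply tangent, the dimension is derived in~\cite[Ex.~6.1]{DSS} for $r\le4$
and found by computer for $r\le 10$.

We remove the hypotheses on the tangents and on the common points.
Let $C_1,\dots,C_N$ be distinct curves that are smooth at a point $p$, with local equations $f_i$ and
intersection numbers $c_{ij}$ at $p$. They can be numbered so that $c_{ik}=\min\{c_{ij},c_{jk}\}$ for $i<j<k$.
We prove that then
\begin{equation}\label{Eq:main}
  \dim \calO_p/\langle f_1^{m},\dots,f_N^{m}\rangle\ =\
  \min_{\substack{k_1+\dots+k_{N-1}=m\\ k_i\in\N}}\ \ \sum_{1\le i\le j<N} c_{i,j+1}\,k_ik_j\,,
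\end{equation}
and we give a similar formula for unequal exponents.
With $m=r+1$, this determines the Hilbert polynomial for one interior vertex whenever the curves are smooth at their
common points. It does the same for many complexes with several vertices.

One would like such a formula for all curves, with equisingularity types in place of orders of contact.
We show that none exists: for every even $r$, two equisingular configurations of three cusps have different
Hilbert polynomials. However, the discrepancy is always bounded.
For \emph{every} complex $\Delta$, we prove that the sum of the local multiplicities is
\[
   \kappa(\Delta)\,(r+1)^2+O(1)\qquad\text{as } r\to\infty\,,
\]
where $\kappa(\Delta)$ is a rational number determined by the combinatorics of $\Delta$ and the resolution graphs
of its curves. In general $\kappa(\Delta)$ is the value of a maximization problem. For unibranch curves at a single vertex, it
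is given by a real version of the formula for smooth curves. We do not determine dimensions in low degree.

Section~\ref{S:modules} reduces the Hilbert polynomial to local multiplicities.
Section~\ref{S:smooth} treats smooth curves, and Section~\ref{S:general} treats arbitrary curves.
Section~\ref{S:post} improves the bound of~\cite{DSS} on the degree from which the Hilbert polynomial gives
the dimension. Section~\ref{S:examples} completes the example from~\cite{DSS} and presents the three cusps.

\section{Spline modules and local multiplicities}\label{S:modules}

We follow the conventions of~\cite[\S2]{DSS} for cell complexes, and we write $m:=r+1$.
Extending scalars does not change dimensions, so we work over $S:=\C[x,y,z]$.
An \emph{edge curve} is an irreducible real curve $C$ that contains an interior edge of $\Delta$.
Let $G_C$ be its defining form and $n_C$ its degree. Over $\C$ these forms are reduced and pairwise coprime.
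The \emph{spline module} $C^r(\Delta)=\bigoplus_d C^r_d(\Delta)$ consists of the lists
$(F_\sigma\mid\sigma\in\Delta_2)$ of elements of $S$ such that $G_C^m$ divides $F_\sigma-F_{\sigma'}$ whenever
the faces $\sigma,\sigma'$ share an edge on $C$. Its Hilbert polynomial is $\HP(C^r(\Delta),d)$.
In formulas for Hilbert polynomials, binomial coefficients are polynomials in $d$.

Set $V:=\C^{\Delta_2}$. Let $V_C\subset V$ be defined by the equations $v_\sigma=v_{\sigma'}$, one for each
interior edge on $C$, and let $\rho_C$ be its codimension.
For $p\in\P^2(\C)$, let $\calO=\calO_p$ be the local ring at $p$, and let $f_C$ be a local equation of $C$.
The \emph{local multiplicity} $\ell_p$ is the length of the cokernel of
\begin{equation}\label{Eq:local}
   V\otimes\calO\ \longrightarrow\ \bigoplus_{C\ni p}\,(V/V_C)\otimes\calO/\langle f_C^{m}\rangle\,.
\end{equation}
This map is surjective unless $p$ is one of the finitely many points lying on two or more edge curves.

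\begin{proposition}\label{P:HP}
For any complex $\Delta$,
\[
  \HP(C^r(\Delta),d)\ =\ \Bigl(\#\Delta_2-\sum_C\rho_C\Bigr)\tbinom{d+2}{2}
   \ +\ \sum_C\rho_C\tbinom{d-mn_C+2}{2}\ +\ \sum_p\ell_p\,.
\]
\end{proposition}

\begin{proof}
The spline module is the kernel of $V\otimes S\to\bigoplus_C (V/V_C)\otimes S/\langle G_C^m\rangle$.
The cokernel of this map defines a sheaf of finite support, with length $\ell_p$ at $p$.
\end{proof}

The dual graph $\Gamma$ of $\Delta$ has a node for each face and an edge for each interior edge.
Let $\Gamma_p$ be the subgraph formed by the edges whose curves pass through $p$.
Write $f_\tau$, $G_\tau$, and $n_\tau$ for the data of the curve containing an edge $\tau$.

\begin{lemma}\label{L:cycles}
Suppose that no cycle of $\Gamma$ has all its edges on one curve, and that the cycles of $\Gamma_p$ are
pairwise edge-disjoint. Then $\rho_C$ is the number of interior edges on $C$, and
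\[
   \ell_p\ =\ \sum_{\text{cycles }\gamma\text{ of }\Gamma_p}\dim\calO/\langle f_\tau^m\mid\tau\in\gamma\rangle\,.
\]
\end{lemma}

\begin{proof}
The edges on $C$ form a forest in $\Gamma$, so the equations defining $V_C$ are independent.
The target of~\eqref{Eq:local} is therefore $\bigoplus_{\tau\in\Gamma_p}\calO/\langle f_\tau^m\rangle$.
The quotient of $\bigoplus_{\tau\in\Gamma_p}\C$ by the image of $V$ has a basis indexed by the cycles of
$\Gamma_p$. Up to sign, an edge maps to the cycle containing it, or to zero if there is none.
\end{proof}

Call $\Delta$ a \emph{star} if it has one interior vertex $\upsilon$, every interior edge contains
$\upsilon$, the graph $\Gamma$ is a cycle, and there are at least two edge curves.
This is the setting of~\cite{DSS}.
Lemma~\ref{L:cycles} applies to a star, and only the points common to all the edge curves contribute.

\section{Smooth curves with arbitrary contact}\label{S:smooth}

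Let $C_1,\dots,C_N$, with $N\ge2$, be distinct smooth curve germs at $p$, with equations $f_i$.
Let $c_{ij}$ be the intersection number of $C_i$ and $C_j$ at $p$, with $c_{ii}=\infty$.
Fix integers $1\le m_1\le\dots\le m_N$. For $j\ge2$ set
\[
   b_j\ :=\ \max_{i<j}c_{ij}\qquad\text{and}\qquad
   \lambda_j\ :=\ \int_0^\infty\bigl(m_j-\min\{m_i\mid c_{ij}\ge t\}\bigr)\,dt\,.
\]
The integrand is a step function that vanishes for large $t$. Define
\begin{equation}\label{Eq:q}
   q(k_2,\dots,k_N)\ :=\ \sum_{j=2}^N\bigl(b_jk_j^2+\lambda_jk_j\bigr)\ +
     \sum_{2\le i<j\le N}\min\{b_i,c_{ij}\}\,k_ik_j\,.
\end{equation}

\begin{theorem}\label{T:smooth}
The length of $\calO/\langle f_1^{m_1},\dots,f_N^{m_N}\rangle$ is the minimum of $q$ over all nonnegative
integers $k_2,\dots,k_N$ with sum $m_1$.
\end{theorem}

We may pass to the completion $\C[[x,y]]$, with the line $x=0$ transverse to every $C_i$.
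Then we may take $f_i=y-\varphi_i(x)$, and $c_{ij}=\ord(\varphi_i-\varphi_j)$.

\begin{corollary}\label{C:smooth}
The curves can be numbered so that $c_{ik}=\min\{c_{ij},c_{jk}\}$ for $i<j<k$, and then~\eqref{Eq:main} holds.
If $\Delta$ is a star whose edge curves are smooth at each point common to all of them, then
\[
   \HP(C^r(\Delta),d)\ =\ \sum_{\tau\in\Delta_1^\circ}\tbinom{d-(r+1)n_\tau+2}{2}\ +\ \sum_p\ell_p\,.
\]
Here $p$ runs over the common points in $\P^2(\C)$, and $\ell_p$ is given by~\eqref{Eq:main} for the distinct edge
curves, with $m=r+1$.
\end{corollary}

\begin{proof}
Order the series $\varphi_i$ lexicographically, using any total order on $\C$. This gives the numbering.
For it we have $b_j=c_{j-1,j}$ and $\min\{b_i,c_{ij}\}=c_{i-1,j}$, while $\lambda_j=0$ for equal exponents.
Shifting the indices of the $k_j$ gives~\eqref{Eq:main}.
The rest follows from Proposition~\ref{P:HP} and Lemma~\ref{L:cycles}.
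\end{proof}

In the same way we obtain the exact Hilbert polynomial of any complex that satisfies the hypotheses of
Lemma~\ref{L:cycles} at every $p$, provided that the curves in the cycles of $\Gamma_p$ are smooth at $p$.

We prove Theorem~\ref{T:smooth} by merging groups of curves in order of decreasing contact.
As in~\cite[\S4.2]{DSS} we pass to initial ideals, but now the weight changes at each step.

\subsection{Staircases}

We need a classical fact about binary forms; see~\cite{GS}.

\begin{lemma}\label{L:Hermite}
Let $L_1,\dots,L_s$ be pairwise coprime binary linear forms and let $0\le\delta_a\le D+1$.
Let $U_a$ be the $\delta_a$-dimensional space of forms of degree $D$ divisible by $L_a^{D+1-\delta_a}$.
Then $\dim\sum_aU_a=\min\{D+1,\sum_a\delta_a\}$.
\end{lemma}

\begin{proof}
Under the apolarity pairing, the annihilator of $U_a$ consists of the dual forms of degree $D$ divisible by
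$(L_a^\perp)^{\delta_a}$. Intersect these annihilators.
\end{proof}

For a nonempty set $I\subset\{1,\dots,N\}$, put
\[
  J_I:=\langle f_i^{m_i}\mid i\in I\rangle\subset\C[[x,y]]\,,\qquad m_I:=\min_{i\in I}m_i\,,\qquad
  c_I:=\min_{i,j\in I}c_{ij}\,.
\]
For an integer $1\le b\le c_I$ and $i\in I$, give the coordinates $x$ and $f_i$ the weights $1$ and $b$.
The resulting filtration of $\C[[x,y]]$ does not depend on $i\in I$.
Write $\ini_b$ for the part of \emph{lowest} weight. An ideal and its initial ideal have the same colength.

When $|I|\ge2$, the relation $c_{ij}>c_I$ partitions $I$ into classes $I_1,\dots,I_s$ with $s\ge2$.
We number them so that $\min I\in I_1$.

\begin{lemma}\label{L:staircase}
There are functions $h_I\colon\N\to\N\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item $h_I(e)=0$ for $e\ge m_I$. If $|I|=1$, then $h_I(e)=\infty$ for $e<m_I$.
  If $|I|\ge2$, then $J_I$ has colength $\sum_eh_I(e)$, and $h_I(e-1)\ge h_I(e)+c_I$ for $1\le e\le m_I$.
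\item If $i\in I$ and $1\le b<c_I$, then $\ini_bJ_I$ is spanned by the monomials $x^jf_i^e$ with $j\ge h_I(e)$.
\item Let $|I|\ge2$ and $b=c_I$. Let $W$ be the multiset union of the nondecreasing sequences
\begin{align*}
   &\bigl(\,b(m_{I_a}+j)\,\bigr)_{j\ge0} &&\text{for } a=2,\dots,s\,,\\
   &\bigl(\,h_{I_a}(m_{I_a}-j)+b(m_{I_a}-j)\,\bigr)_{1\le j\le m_{I_a}} &&\text{for } a=1,\dots,s\,.
\end{align*}
  Then $h_I(m_I-j)+b(m_I-j)$ is the $j$th smallest element of $W$, for $1\le j\le m_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being clear.
Let $|I|\ge2$, $b=c_I$, and $m=m_I$. Fix $i\in I$ and rename $f_i$ as $y$.
The equations of the curves in $I_a$ have initial form $y-\gamma_ax^b$, where the $\gamma_a$ are distinct.

\emph{Step 1: the initial ideal.}
Setting $x=1$ identifies the forms of weight $w$ with the polynomials in $y$ of degree at most
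$D:=\lfloor w/b\rfloor$.
By (2) for $I_a$, the part $U_{a,w}$ of $\ini_bJ_{I_a}$ of weight $w$ is spanned by the powers $(y-\gamma_a)^e$
with $h_{I_a}(e)+be\le w$. Let $\delta_a(w)$ be the number of such $e$.
By (1), the function $h_{I_a}(e)+be$ is nonincreasing for $e\le m_{I_a}$ and equals $be$ for $e\geq m_{I_a}$.
So these $e$ form an interval that ends at $D$ or is empty, and $U_{a,w}$ consists of the multiples of
$(y-\gamma_a)^{D+1-\delta_a(w)}$.

Let $\nu(w)$ count the elements of $W$ that are at most $w$.
If $w<bm$, then $\nu(w)$ and all $\delta_a(w)$ vanish. If $w\ge bm$, then
\begin{equation}\label{Eq:count}
   \sum_a\delta_a(w)\ =\ D+1-m+\nu(w)\,.
\end{equation}
Let $w_0$ be the least $w$ with $\nu(w)\ge m$.
By Lemma~\ref{L:Hermite}, the sum $U_w:=\sum_aU_{a,w}$ is direct for $w<w_0$, and it contains every form of
weight $w$ for $w\ge w_0$.

Now take $F=\sum_aF_a$ with $F_a\in J_{I_a}$, and let $w$ be the least weight occurring in any $F_a$.
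If $w<w_0$, then the terms of weight $w$ cannot cancel, so $\ini_bF\in U_w$.
Otherwise every term of $F$ has weight at least $w_0$. In both cases $\ini_bF$ lies in $\bigoplus_wU_w$.
Hence $\ini_bJ_I=\bigoplus_wU_w$.

\emph{Step 2: its leading monomials.}
Put $\delta(w):=\dim U_w$. Apply Lemma~\ref{L:Hermite} with the extra point $y=\infty$.
It shows that $U_w$ is complementary to the polynomials of degree at most $D-\delta(w)$.
Call the monomial of highest degree in $y$ the leading monomial of a form.
The leading monomials of the forms in $\ini_bJ_I$ span a monomial ideal $\calN$ with the same colength as $J_I$.
We have just seen that
\begin{equation}\label{Eq:top}
  \text{in weight $w$, $\calN$ contains exactly the $\delta(w)$ monomials of highest degree in $y$.}
\end{equation}
In particular $\calN$ does not depend on $i$. Define $h_I(e):=\min\{j\mid x^jy^e\in\calN\}$.
It is finite because $J_I$ has finite colength.
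Since $y^m\in\calN$, we have $h_I(e)=0$ for $e\ge m$.
Every monomial in $\calN$ has weight at least $bm$. So if $e\le m$ and $x^jy^{e-1}\in\calN$, then $j\ge b$, and
$x^{j-b}y^e\in\calN$ by~\eqref{Eq:top}. This proves (1).

Next, $\delta(w)$ is the number of $e$ with $h_I(e)+be\le w$.
By~\eqref{Eq:count} and Lemma~\ref{L:Hermite}, the number of such $e$ with $e<m$ is $\min\{m,\nu(w)\}$.
Together with the monotonicity in (1), this proves (3).

\emph{Step 3: smaller weights.}
Fix $e$. Choose $F\in J_I$ whose initial form has leading term $x^{h_I(e)}y^e$, of weight $w$.
For each $w'>w$, the ideal $\calN$ contains $x^{w'-be}y^e$. By~\eqref{Eq:top} it contains all monomials of
weight $w'$ and degree at least $e$ in $y$.
We can therefore remove these monomials from $F$, for $w'=w+1,w+2,\dots$ in turn, by subtracting elements of
$J_I$ whose initial forms have weight $w'$.
The process converges, and $J_I$ is closed.
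So we may assume that all other terms of $F$ have degree less than $e$ in $y$ and weight at least $w$.
For $b'<b$ this gives $\ini_{b'}F=x^{h_I(e)}y^e$.
Thus $\calN\subset\ini_{b'}J_I$. The colengths agree, so the ideals are equal, which is (2).
\end{proof}

The merging of sequences in (3) is analogous to Johnson's shuffle rule for $P$-orderings~\cite{Johnson}.

\subsection{The quadratic form}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
For $0\le k\le m_I$, put $\ell_I(k):=\sum_{j=1}^kh_I(m_I-j)$.
Let $q_I$ be the polynomial~\eqref{Eq:q} for the sublist $I$. Its variables are the $k_j$ with
$j\in I\smallsetminus\{\min I\}$.
We claim that $\ell_I(k)$ is the minimum of $q_I$ over nonnegative integers with sum $k$.
The theorem is the case $I=\{1,\dots,N\}$ and $k=m_1$.

If $|I|=1$, then both sides are $0$ for $k=0$ and $\infty$ for $k>0$.
Let $|I|\ge2$ and $b=c_I$.
The sum of the $k$ smallest elements of $W$ is the least sum obtained by taking $u_a$ initial terms of each
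sequence of the first kind and $t_a$ initial terms of each sequence of the second kind.
Here $u_1=0$ and $\sum_a(u_a+t_a)=k$. By Lemma~\ref{L:staircase}(3),
\[
  \ell_I(k)+b\Bigl(m_Ik-\tbinom{k+1}2\Bigr)\ =\ \min\sum_a\Bigl[\,b\Bigl(m_{I_a}u_a+\tbinom{u_a}2\Bigr)
     +\ell_{I_a}(t_a)+b\Bigl(m_{I_a}t_a-\tbinom{t_a+1}2\Bigr)\Bigr]\,.
\]
Thus $\ell_I(k)$ is the minimum of $\sum_a\ell_{I_a}(t_a)+R$, where
\[
   R\ :=\ \frac b2\Bigl(k^2+\sum_au_a^2-\sum_at_a^2\Bigr)\ +\ b\sum_a(m_{I_a}-m_I)(u_a+t_a)\,.
\]
Put $u_a=k_{\min I_a}$ for $a\ge2$, and let $t_a$ be the sum of the variables of $q_{I_a}$.
By induction it suffices to check that $q_I=\sum_aq_{I_a}+R$.

A quadratic monomial in the variables of a single $q_{I_a}$ has the same coefficient in $q_I$ as in $q_{I_a}$,
and it does not occur in $R$.
Every other quadratic monomial has coefficient $b$ in both $q_I$ and $R$.
This is because $b_j=b$ for $j=\min I_a$ with $a\geq2$, and $c_{ij}=b$ for $i,j$ in different classes.
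Finally let $j\in I_a$. The integrands defining $\lambda_j$ for $I$ and for $I_a$ differ by $m_{I_a}-m_I$ when
$t\le b$ and agree when $t>b$. The one for $I_a$ vanishes if $j=\min I_a$.
So the linear terms agree as well.
\end{proof}

\section{Arbitrary curves}\label{S:general}

We now allow any singularities and any complex. Fix $p$ and a vector space $V$ of dimension $n\ge1$.
Fix finitely many curves $C$ through $p$, with reduced and pairwise coprime equations $f_C$.
For each, choose a subspace $V_C\subset V$ of codimension $\rho_C$ and a positive integer $m_C$.
Let $M$ be the kernel, and $\ell$ the length of the cokernel, of the map~\eqref{Eq:local} with $f_C^{m_C}$ in
place of $f_C^m$.

A \emph{filtration} of $V$ is a function $\phi\colon V\smallsetminus\{0\}\to\R$ such that each set
$V_{\phi\le a}:=\{v\mid\phi(v)\le a\}\cup\{0\}$ is a subspace. It is \emph{integral} if its values are integers.
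A basis $v_1,\dots,v_n$ is \emph{adapted} to $\phi$ if each $V_{\phi\le a}$ is spanned by a subset of it.
Any two filtrations $\phi,\psi$ have a common adapted basis. Using one, set
\[
   \tr\phi:=\sum_i\phi(v_i)\,,\qquad \langle\phi,\psi\rangle:=\sum_i\phi(v_i)\psi(v_i)\,,\qquad
   |\phi|^2:=\langle\phi,\phi\rangle\,.
\]
These depend only on the dimensions of the spaces $V_{\phi\le a}\cap V_{\psi\le a'}$.
Let $\psi_C$ be the filtration with value $0$ on $V_C$ and $m_C$ elsewhere.

Let $\pi\colon X\to\Spec\calO$ be a nonempty sequence of point blow-ups such that the total transform $\Sigma$ of
the curves has simple normal crossings, and the strict transforms $\wC$ are regular and pairwise disjoint.
Write $\pi^*C=\wC+Z_C$. The letters $E,E'$ run over the exceptional curves, and $K$ is the canonical divisor of $X$.
The matrix $(E\cdot E')$ is negative definite, and $K\cdot E=-2-E^2$.
We have $H^0(\calO_X)=\calO$ and $H^1(\calO_X)=0$, and $H^2$ vanishes on coherent sheaves.

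For a family $\phi=(\phi_E)$ of filtrations of $V$, define
\begin{equation}\label{Eq:Q}
   Q(\phi)\ :=\ \frac12\sum_{E,E'}(E\cdot E')\langle\phi_E,\phi_{E'}\rangle
     +\sum_{E,C}(E\cdot\wC)\langle\phi_E,\psi_C\rangle+\frac12\sum_C\rho_Cm_C^2Z_C^2\,.
\end{equation}

\begin{theorem}\label{T:general}
The function $Q$ attains a maximum $\kappa$, which is rational.
There is a constant $B$, depending only on $n$, the curves, and $\pi$, such that
$|\ell-\kappa|\le B$ for all choices of the subspaces $V_C$ and exponents $m_C$.
\end{theorem}

Multiplying all the $m_C$ by $k$ multiplies $\kappa$ by $k^2$. Also, $Z_C$ is determined by the equations
$Z_C\cdot E=-\wC\cdot E$. So $\kappa$ depends on the curves only through the numbers $E\cdot E'$ and $E\cdot\wC$.
For a complex $\Delta$, let $\kappa(\Delta)$ be the sum of the maxima $\kappa$ with all $m_C=1$, taken over the points on two
or more edge curves. Proposition~\ref{P:HP} gives the following.

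\begin{corollary}\label{C:general}
For every complex $\Delta$,
\[
  \HP(C^r(\Delta),d)=\Bigl(\#\Delta_2-\sum_C\rho_C\Bigr)\tbinom{d+2}{2}
   +\sum_C\rho_C\tbinom{d-(r+1)n_C+2}{2}+\kappa(\Delta)(r+1)^2+\epsilon(r)\,,
\]
where $\epsilon(r)$ is a bounded function of $r$ alone.
\end{corollary}

We first prove the lower bound for $\ell$ by a Riemann--Roch computation. The upper bound comes from
differentiating splines. Both use the exceptional divisor
\[
   \Xi(\phi)\ :=\ \sum_E(\tr\phi_E)\,E\ -\ \sum_C\rho_Cm_CZ_C\,.
\]

\subsection{The lower bound}

\begin{lemma}\label{L:max}
The maximum $\kappa$ exists and is rational. There is an integral family $\phi$ with
$Q(\phi)\ge\kappa-\frac n2\sum_{E,E'}|E\cdot E'|$ such that all coefficients of $\Xi(\phi)$ lie in $[-n,0]$.
\end{lemma}

\begin{proof}
Fix a partial flag in $V$ for each $E$. Consider the families obtained by assigning weakly increasing values to
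the steps of these flags. On this closed cone, $Q$ is a quadratic polynomial in the values with rational
coefficients. Only finitely many polynomials arise as the flags vary.
Since $E\cdot E'\ge0$ for $E\ne E'$, the Cauchy--Schwarz inequality bounds the quadratic part above by
$\frac12\sum(E\cdot E')|\phi_E||\phi_{E'}|$. So the quadratic part is negative definite, and $Q$ attains its maximum
at some $\phi^*$.

Use the flags formed by the distinct subspaces of the filtrations $\phi_E^*$.
Then $\phi^*$ is interior to its cone, so it is the critical point of the polynomial. Hence $\kappa$ is rational.
The derivative of $Q$ in the direction that adds a constant to $\phi_E$ is $E\cdot\Xi(\phi)$.
It follows that $\Xi(\phi^*)=0$.

Let $\phi_E:=\lfloor\phi_E^*\rfloor$. This family lies in the same closed cone, and each value has changed by
less than $1$. The bound on $\Xi(\phi)$ follows. So does the bound on $Q(\phi)$, as the gradient vanishes at
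$\phi^*$.
\end{proof}

Let $\K$ be the function field of $X$. For an integral family $\phi$, put $\phi_{\wC}:=\psi_C$.
Define a locally free sheaf $\calF_\phi\subset V\otimes\K$ as follows.
Near a point where components $Y,Y'$ of $\Sigma$ meet, with equations $t,t'$, it has the basis
\[
    t^{\phi_Y(v_i)}\,(t')^{\phi_{Y'}(v_i)}\,v_i\qquad(i=1,\dots,n)\,,
\]
where the $v_i$ are adapted to both filtrations. At other points, omit the factors for absent components.
This is the familiar construction of a bundle from filtrations; compare~\cite{Klyachko}.
Off the exceptional curves, $\calF_\phi$ is the sheaf of $M$.
As $\calO$ is normal, $H^0(\calF_\phi)\subset M$. Put
\[
    \delta(\phi)\ :=\ \dim M/H^0(\calF_\phi)\ +\ \dim H^1(\calF_\phi)\ \ge\ 0\,.
\]
This is the modified Euler characteristic of Wahl~\cite{Wahl}; see also~\cite[Def.~1.2]{Langer}.

\begin{proposition}\label{P:RR}
For every integral family $\phi$, we have $\ \ell=Q(\phi)+\frac12K\cdot\Xi(\phi)+\delta(\phi)$.
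\end{proposition}

\begin{proof}
Set
\[
  \Phi(\phi):=-\frac12\sum_{E,E'}(E\cdot E')\langle\phi_E,\phi_{E'}\rangle
    -\sum_{E,C}(E\cdot\wC)\langle\phi_E,\psi_C\rangle-\frac12\sum_E(K\cdot E)\tr\phi_E\,.
\]
We first show that
\begin{equation}\label{Eq:delta}
   \delta(\phi)\ =\ \delta(0)+\Phi(\phi)\,.
\end{equation}
Fix $E$. Let $a$ be the least value of $\phi_E$, and let $U:=V_{\phi_E\le a}$.
Define $\phi'$ by raising the value of $\phi_E$ on $U$ to $a+1$.
The local bases show that $\calF_\phi/\calF_{\phi'}$ is a vector bundle on $E\cong\P^1$.
It is obtained from $U\otimes\calO_E(-aE)$ by imposing the filtration $\phi_Y|_U$ at each point where another
component $Y$ of $\Sigma$ meets $E$. The long exact sequence in cohomology gives
\[
  \delta(\phi')-\delta(\phi)\ =\ \chi(\calF_\phi/\calF_{\phi'})\ =\
   (1-aE^2)\dim U-\sum_{Y\ne E}(E\cdot Y)\tr(\phi_Y|_U)\,.
\]
On the other hand, $|\phi_E|^2$ increases by $(2a+1)\dim U$, and $\tr\phi_E$ increases by $\dim U$, while
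$\langle\phi_E,\phi_Y\rangle$ increases by $\tr(\phi_Y|_U)$.
Since $K\cdot E=-2-E^2$, the difference $\Phi(\phi')-\Phi(\phi)$ has the same value.
Such steps lead from any two integral families to a common constant family. This proves~\eqref{Eq:delta}.

It remains to find $\delta(0)$. As the $\wC$ are disjoint, there is an exact sequence
\[
   0\to\calF_0\to V\otimes\calO_X\to\bigoplus_C(V/V_C)\otimes\calO_{m_C\wC}\to0\,.
\]
Moreover $H^0(\calO_{m_C\wC})$ contains $\calO/\langle f_C^{m_C}\rangle$, with quotient
$H^1(\calO_X(-m_C\wC))$. Hence $H^0(\calF_0)=M$ and
\[
   \delta(0)\ =\ \ell+\sum_C\rho_C\dim H^1(\calO_X(-m_C\wC))\,.
\]
Now apply~\eqref{Eq:delta} to the single curve $C$, with $V=\C$, $V_C=0$, and $\phi_E=m_C\ord_Ef_C$.
There $\calF_0=\calO_X(-m_C\wC)$ and $\calF_\phi=f_C^{m_C}\calO_X$, so $\delta(\phi)=0$.
Using $Z_C\cdot\wC=-Z_C^2$, we obtain
\[
   \dim H^1(\calO_X(-m_C\wC))\ =\ -\tfrac12m_C^2Z_C^2+\tfrac12m_C\,K\cdot Z_C\,.
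\]
Substituting into~\eqref{Eq:delta} proves the proposition.
\end{proof}

\subsection{The upper bound}

Each exceptional curve $E$ meets an affine chart with coordinates $t,u$ in which it is the line $t=0$.
Thus $\K=\C(t,u)$, and the local ring at the generic point of $E$ is $A:=\C[t,u]_{\langle t\rangle}$.
The derivations $\theta_1:=t\partial_t$ and $\theta_2:=\partial_u$ act on $V\otimes\K$ through the second factor.
A \emph{lattice} is a finitely generated $A$-submodule of $V\otimes\K$ of rank $n$.
An integral filtration $\phi$ defines the lattice $\Lambda(\phi):=\sum_vA\,t^{\phi(v)}v$.

The first half of the next proof is the saturation argument of G\'erard and Levelt~\cite{GL}.
Its role is like that of Mason's theorem in Monsky's bounds for syzygies of binary forms~\cite{Monsky}.

\begin{lemma}\label{L:lattice}
Let $s_1,\dots,s_n$ generate a lattice. The $A$-module generated by the $\theta_1^i\theta_2^js_k$ with
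$i+j\le n-1$ equals $\Lambda(\phi)$ for some integral filtration $\phi$.
\end{lemma}

\begin{proof}
Let $\Lambda_e$ be generated by the $\theta_1^i\theta_2^js_k$ with $i+j\le e$, and let
$\Lambda^*:=\bigcup_e\Lambda_e$.
Each lattice $t^{-a}V\otimes A$ is stable under $\theta_1$ and $\theta_2$, and one of them contains $\Lambda_0$.
So $\Lambda^*$ is a lattice, and it is stable.

The images of the $\Lambda_e$ form an increasing chain of subspaces of the $n$-dimensional space
$\Lambda^*/t\Lambda^*$, on which $\theta_1$ and $\theta_2$ act.
If one of these subspaces is zero or equals the next, then it is stable, so it equals all later ones and is the whole space.
The chain therefore starts in positive dimension and grows strictly until it fills the space.
By Nakayama's lemma, $\Lambda_{n-1}=\Lambda^*$.

Expand elements of $V\otimes\K$ as Laurent series in $t$.
Let $W_a\subset V\otimes\C(u)$ be the space of coefficients of $t^a$ in the elements of
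$\Lambda^*\cap(t^aV\otimes A)$. It is stable under $\partial_u$.
The derivative of a vector in its reduced echelon basis lies in $W_a$ and vanishes in all pivot positions, so it is
zero. Thus $W_a=V_a\otimes\C(u)$ for a subspace $V_a\subset V$.
The $V_a$ increase from $0$ to $V$, so they define an integral filtration $\phi$.

Given $v\in V_a$, choose $s=t^av+\cdots$ in $\Lambda^*$.
Then $\prod_{j=1}^e(\theta_1-a-j)\,s$ lies in $\Lambda^*$. It is a nonzero constant multiple of $t^av$ modulo
$t^{a+e+1}V\otimes A$.
For large $e$ the latter module lies in $\Lambda^*$, and so $t^av\in\Lambda^*$.
Hence $\Lambda(\phi)\subset\Lambda^*$. The two lattices have the same spaces $W_a$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
In this proof, \emph{bounded} means bounded independently of the $V_C$ and $m_C$.
Lemma~\ref{L:max} and Proposition~\ref{P:RR} show that $\ell-\kappa$ is bounded below.
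For the upper bound, it suffices by Proposition~\ref{P:RR} to find an integral family $\phi$ for which $\delta(\phi)$ and
$\Xi(\phi)$ are bounded, since $Q(\phi)\le\kappa$.

The module $(V\otimes\calO)/M$ embeds in a sum of modules $\calO/\langle f_C^{m_C}\rangle$, so it has no nonzero
submodule of finite length. As $\calO$ is regular of dimension two, $M$ is free.
Let $s_1,\dots,s_n$ be a basis.
For each $E$, let $\phi_E$ be the filtration that Lemma~\ref{L:lattice} gives for this basis.

\emph{The bound on $\delta(\phi)$.}
Let $\calD$ be the left $\calO_X$-module of differential operators spanned by the products of at most $n-1$ vector
fields tangent to $\Sigma$. It is coherent, and it does not depend on the $V_C$ or $m_C$.
The local bases show that these operators preserve $\calF_\phi$.
Each $s_k$ is a global section of $\calF_\phi$, because this can be checked in codimension one.
In particular $H^0(\calF_\phi)=M$. Let $\calG$ be the image of the $\calO_X$-linear map
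\[
    \calD^{\oplus n}\longrightarrow\calF_\phi\,,\qquad (P_1,\dots,P_n)\longmapsto\sum_kP_ks_k\,.
\]
Off the exceptional curves $\calG=\calF_\phi$, since the $s_k$ generate $\calF_\phi$ there.
The same holds at the generic point of each $E$, by the choice of $\phi_E$.
So $\calF_\phi/\calG$ has finite support. Since $H^2$ vanishes,
\[
    \delta(\phi)\ =\ \dim H^1(\calF_\phi)\ \le\ \dim H^1(\calG)\ \le\ n\dim H^1(\calD)\,.
\]
The last number is finite, as $\pi$ is proper and is an isomorphism away from $p$.

\emph{The bound on $\Xi(\phi)$.}
Let $x,y$ be affine coordinates at $p$, and put $f:=\prod_Cf_C$.
The derivations $f\partial_x$ and $f\partial_y$ preserve each ideal $\langle f_C^{m_C}\rangle$, and hence they preserve $M$.
Fix $E$. There is an integer $g\ge0$, depending only on $f$ and the chart, such that $\theta_1$ and $\theta_2$ are
combinations of $f\partial_x$ and $f\partial_y$ with coefficients in $t^{-g}A$.
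For the lattice $\Lambda:=AM$ we get $\theta_i\Lambda\subset t^{-g}\Lambda$, and therefore
\[
    \Lambda\ \subset\ \Lambda(\phi_E)\ \subset\ t^{-(n-1)g}\Lambda\,.
\]
Localizing $M$ at the height one primes of $\calO$ shows that $\det(s_1,\dots,s_n)$ is a unit times
$\prod_Cf_C^{\rho_Cm_C}$.
The determinant of a basis of $\Lambda(\phi_E)$ has order $\tr\phi_E$ along $E$.
So the coefficient of $E$ in $\Xi(\phi)$ is the difference of the orders of these two determinants.
It lies in $[-n(n-1)g,\,0]$.
\end{proof}

\subsection{Unibranch curves}

Call a curve \emph{unibranch} at $p$ if its germ is analytically irreducible, as a cusp is.
For such curves we can evaluate $\kappa$ at the common points of a star.
The definition~\eqref{Eq:q} makes sense for positive real $c_{ij}$.

\begin{theorem}\label{T:unibranch}
Let $C_1,\dots,C_N$, with $N\geq2$, be distinct unibranch curves at $p$, with multiplicities $e_i$.
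Given positive integers $m_i$, put $w_i:=e_im_i$ and number the curves so that $w_1\le\dots\le w_N$.
Let $q$ be the polynomial~\eqref{Eq:q} formed with $(C_i\cdot C_j)_p/(e_ie_j)$ in place of $c_{ij}$ and $w_i$ in
place of $m_i$. Then
\[
   \dim\calO/\langle f_1^{m_1},\dots,f_N^{m_N}\rangle\ =\
   \min\bigl\{q(k)\bigm| k_j\in\R_{\ge0},\ k_2+\dots+k_N=w_1\bigr\}+O(1)\,,
\]
where the error is bounded independently of the $m_i$.
\end{theorem}

We use the distance $d(\phi,\psi):=(|\phi|^2-2\langle\phi,\psi\rangle+|\psi|^2)^{1/2}$ between filtrations.
It is the usual metric on a Euclidean building, and we recall why it satisfies the triangle inequality.

Fix a complete flag $F_\bullet$ and set $\bar\phi_i:=\min\{\phi(v)\mid v\in F_i\smallsetminus F_{i-1}\}$.
Then $\bar\phi_i\le a$ exactly when $V_{\phi\le a}\cap F_i\ne V_{\phi\le a}\cap F_{i-1}$.
It follows that $|\bar\phi|=|\phi|$, and that
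$\dim(V_{\phi\le a}\cap V_{\psi\le a'})$ is at most the number of $i$ with $\bar\phi_i\le a$ and $\bar\psi_i\le a'$.
Subtract a common constant so that $\phi,\psi\le0$, and integrate over $a,a'\le0$.
This gives $\langle\phi,\psi\rangle\le\bar\phi\cdot\bar\psi$, and so $|\bar\phi-\bar\psi|\le d(\phi,\psi)$.
Equality holds if the flag comes from a basis adapted to both $\phi$ and $\psi$.
The triangle inequality now follows from the one in $\R^n$.

\begin{proof}[Proof of Theorem~\ref{T:unibranch}]
Take $V=\{v\in\C^N\mid\sum v_i=0\}$ and $V_{C_i}=\{v_i=0\}$. Then $\ell$ is the length in question.
By Theorem~\ref{T:general}, we must show that $\kappa$ is the stated minimum.

Let $\beta_E$ be the order of the maximal ideal along $E$, and let $E_0$ come from the first blow-up.
Then $\beta_{E_0}=1$, and $\sum_E\beta_EE$ has intersection number $-1$ with $E_0$ and $0$ with every other
exceptional curve.
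Let $T$ be the dual tree of the exceptional curves, in which an edge $EE'$ has length $1/(\beta_E\beta_{E'})$.
Attach a root $o$ to $E_0$ by an edge of length $1$. (This is the skewness metric of~\cite{FJ}.)
The curve $\wC_i$ meets a single exceptional curve $E_i$, and $\beta_{E_i}=e_i$.
Let $\alpha_{ij}$ be the length of the common part of the paths from $o$ to $E_i$ and to $E_j$.

Regard lengths as resistances. The equations $Z_{C_i}\cdot E=-\wC_i\cdot E$ say that the function
$E\mapsto\ord_E(f_i)/\beta_E$, extended by $0$ at $o$, is the potential of a current $e_i$ flowing from $E_i$ to $o$.
Hence $\ord_{E_j}f_i=e_ie_j\alpha_{ij}$. This number is $(C_i\cdot C_j)_p$ if $i\ne j$, and it is $-Z_{C_i}^2$ if
$i=j$.
Put $\eta_E:=\phi_E/\beta_E$, $\eta_o:=0$, and $\chi_i:=\psi_{C_i}/m_i$. Then~\eqref{Eq:Q} becomes
\begin{equation}\label{Eq:tree}
   Q\ =\ -\frac12\sum_{\text{edges }vv'\text{ of }T}\frac{d(\eta_v,\eta_{v'})^2}{\text{length}(vv')}
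     \ +\ \sum_iw_i\langle\eta_{E_i},\chi_i\rangle\ -\ \frac12\sum_iw_i^2\alpha_{ii}\,.
\end{equation}

Multiplying all lengths by $L$ multiplies the maximum of~\eqref{Eq:tree} by $L$, as we see by scaling $\eta$.
Subdividing an edge does not change the maximum. Indeed, the triangle inequality gives
\[
   \frac{d(\eta,\eta'')^2}{L_1+L_2}\ \le\ \frac{d(\eta,\eta')^2}{L_1}+\frac{d(\eta',\eta'')^2}{L_2}\,,
\]
with equality for a suitable convex combination $\eta'$ of $\eta$ and $\eta''$ in a common adapted basis.

Choose $L$ so that all the scaled lengths are integers, and subdivide into edges of length $1$.
The new tree arises from a sequence of blow-ups in which each centre after the first lies on just one exceptional
curve. For this sequence all the $\beta_E$ equal $1$.
Choose curves $g_i=0$ whose strict transforms meet the $E_i$ transversally at distinct general points.
They are smooth at $p$, with intersection numbers $L\alpha_{ij}$.
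For these curves and the exponents $w_i$, the maximum of $Q$ is therefore $L\kappa$.
By Theorem~\ref{T:general},
\[
    L\kappa\ =\ \lim_{k\to\infty}k^{-2}\dim\calO/\langle g_1^{kw_1},\dots,g_N^{kw_N}\rangle\,.
\]
The polynomial~\eqref{Eq:q} is homogeneous of degree two in its variables and the exponents together, and of degree
one in the $c_{ij}$. So by Theorem~\ref{T:smooth}, this limit is $L$ times the stated minimum.
\end{proof}

\section{The postulation number}\label{S:post}

Let $\Delta$ be a star whose distinct edge curves have forms $G_1,\dots,G_N$ of degrees $n_1\le\dots\le n_N$.
Under the hypotheses of~\cite{DSS}, the Hilbert polynomial gives the dimension for
$d\ge3n_N(r+1)-2$. A better bound is proved there for three curves.
We extend the latter to any number of curves, with no assumption on their singularities or common points.

\begin{theorem}\label{T:post}
For any star, $\dim C^r_d(\Delta)=\HP(C^r(\Delta),d)$ whenever
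\[
    d\ \ge\ (n_1+n_2+n_N-1)(r+1)-2\,.
\]
For every $r\ge1$ there is a star for which equality fails in the preceding degree.
\end{theorem}

\begin{proof}
Let $J:=\langle G_1^m,\dots,G_N^m\rangle$, with ideal sheaf $\calJ$. By~\cite[Cor.~2.3]{DSS},
\[
   \dim C^r_d(\Delta)\ =\ \sum_{\tau\in\Delta^\circ_1}\dim S_{d-mn_\tau}+\dim(S/J)_d\,.
\]
Each $\dim S_{d-mn_\tau}$ agrees with its polynomial for $d\ge mn_N-2$.
So it suffices to show that $H^1(\calJ(d))=0$ and $H^0(\calJ(d))=J_d$ in the stated range.

Let $I:=\langle G_1^m,G_2^m\rangle$ and $J_k:=I+\langle G_k^m\rangle$, with sheaves $\calI$ and $\calJ_k$.
The Koszul complex gives $H^0(\calI(d))=I_d$, and $H^1(\calI(d))=0$ for $d\ge(n_1+n_2)m-2$.
This settles the case $N=2$. For $N\ge3$, the sheaf $\calJ/\calI=\sum_{k\ge3}\calJ_k/\calI$ has finite support.
For such $d$ it follows that
\[
    H^1(\calJ(d))=0\qquad\text{and}\qquad H^0(\calJ(d))=\sum_{k\ge3}H^0(\calJ_k(d))\,.
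\]
We are reduced to three curves, where we use duality as in~\cite[\S5.2]{DSS}.

Put $\sigma:=(n_1+n_2+n_k)m$, and let $\calM$ be the sheaf of syzygies of $G_1^m,G_2^m,G_k^m$.
It is a vector bundle of rank two with determinant $\calO_{\P^2}(-\sigma)$, and
$H^1(\calM(j))=H^0(\calJ_k(j))/(J_k)_j$.
Every section of $\calJ_k(j)$ vanishes to order $m$ at $\upsilon$, so $H^1(\calM(j))=0$ for $j<m$.
By Serre duality, $H^1(\calM(d))$ is dual to $H^1(\calM(\sigma-3-d))$.
It therefore vanishes for $d\ge\sigma-m-2$, as required.

For sharpness let $m\ge2$, and take $G_1=x$, $G_2=y$, and $G_3=(x+y)z^{m-1}+x^m$.
Then $J=\langle x^m,y^m,z^{m(m-1)}(x+y)^m\rangle$. The form $(x+y)^m$ lies in the saturation of $J$ but not in $J$.
So $H^1(\calM(m))\ne0$. By duality $H^0(\calJ(d))\ne J_d$ for $d=(m+1)m-3$, which is one less than the bound.
In this degree we still have $H^1(\calJ(d))=0$ and $d\ge mn_3-2$, so the dimension exceeds the Hilbert polynomial.
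\end{proof}

\section{Examples}\label{S:examples}

\begin{example}
If the tangents at $p$ are distinct, then all $c_{ij}=1$, and~\eqref{Eq:main} is the minimum of
$\frac12(m^2+\sum k_i^2)$. It is attained when the $k_i$ are as equal as possible.
The value is the same as for $N$ lines, which recovers~\cite[Thm.~4.1]{DSS}.

Any three smooth curves can be numbered so that $c_{12}=a\ge b=c_{13}=c_{23}$. Then
\[
    \ell_p\ =\ \min_{0\le k\le m}\ \bigl(bm^2-bmk+ak^2\bigr)\,.
\]
The star in~\cite[Ex.~6.1]{DSS} has edge forms $yz-x^2$, $yz^2-x^3$, and $xz+y^2$.
Their only common zero is the origin, where $a=2$ and $b=1$. Hence for every $r$ and every $d\ge6r+4$,
\[
   \dim C^r_d(\Delta)\ =\ 2\tbinom{d-2r}{2}+\tbinom{d-3r-1}{2}+\Bigl\lceil\tfrac78(r+1)^2\Bigr\rceil\,.
\]
For $r=0,\dots,10$ the last term takes the values $1$, $4$, $8$, $14$, $22$, $32$, $43$, $56$, $71$, $88$, $106$.
These agree with the table given there.
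\end{example}

We end by showing that the error in Corollary~\ref{C:general} is not determined by equisingularity types.
For $\varepsilon\in\{0,1\}$, put
\[
   f_1:=y^2-x^3\,,\qquad f_2:=y^2-2x^3\,,\qquad f_3:=y^2-3x^3+\varepsilon x^2y+y^4\,.
\]
Each curve has an ordinary cusp at the origin, and any two meet there with multiplicity six.
The resolution graph of their union at the origin does not depend on $\varepsilon$.
The curves are irreducible: a factorization of the cubic $f_i$ in $x$ would give a smooth component through the cusp.
The first two meet only at the origin and at $[0:1:0]$, and the third misses the latter point.
Let $\Delta_\varepsilon$ be the star in a small disc whose edges are the upper halves of the three cusps.

\begin{proposition}\label{P:cusps}
If $m=r+1$ is odd, then the local multiplicity of $\Delta_\varepsilon$ at the origin is
$\frac32(3m^2+1)-\varepsilon$. Thus $C^r(\Delta_0)$ and $C^r(\Delta_1)$ have different Hilbert polynomials for
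every even $r$.
\end{proposition}

\begin{proof}
Write $m=2k+1$. Give $x$ and $y$ the weights $2$ and $3$, so that $f_i$ has initial form $L_i:=y^2-ix^3$.
The $L_i$ are linear forms in $P:=\C[x^3,y^2]$, which we grade so that $x^3$ and $y^2$ have degree one.
Let $I_0:=\langle L_1^m,L_2^m,L_3^m\rangle\subset P$. By~\eqref{Eq:main}, it has colength $(3m^2+1)/4$.
By Lemma~\ref{L:Hermite}, $P/I_0$ is one-dimensional in degree $3k$ and zero in higher degrees.
Also, the $L_i^m$ have no syzygy in degree at most $3k$, and up to scale they have exactly one syzygy
$\sum h_iL_i^m=0$ in degree $3k+1$.

We claim that $h_3L_3^{m-1}\notin I_0$.
By Lemma~\ref{L:Hermite}, the forms $L_1^m,L_2^m,L_3^{m-1}$ have no syzygy in degree $3k$.
So if the claim failed, then $L_3$ would divide $h_3$.
This would give a syzygy on $L_1^m,L_2^m,L_3^{m+1}$ in degree $3k+1$, which the same lemma rules out.

The ring $\C[x,y]$ is free over $P$, with a monomial basis of weights $0,2,3,4,5,7$. The last basis element is $x^2y$.
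So $I:=I_0\C[x,y]$ has colength $\frac32(3m^2+1)$, and it contains all forms of weight at least $18k+8$.
In weight $18k+7$, the quotient by $I$ is one-dimensional and is spanned by $x^2y\,h_3L_3^{m-1}$.
The syzygy $(h_1,h_2,h_3)$ has weight $18k+6$, and it spans the syzygies of weight at most $18k+6$.

The initial ideal of $J:=\langle f_1^m,f_2^m,f_3^m\rangle$ contains $I$.
Take $F=\sum a_if_i^m$, and let $w$ be the least weight occurring in the summands.
If the terms of weight $w$ do not cancel, or if $w\ge18k+7$, then the initial form of $F$ lies in $I$.
Otherwise $w=18k+6$, and the lowest terms of the $a_i$ are $\gamma h_i$ with $\gamma\ne0$.
The part of $F$ of weight $18k+7$ is then congruent modulo $I$ to $\gamma m\varepsilon\,x^2y\,h_3L_3^{m-1}$.
This case does occur, with $a_i=h_i$.
So the initial ideal of $J$ is $I$ if $\varepsilon=0$, and it has colength one less than $I$ if $\varepsilon=1$.
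\end{proof}

\end{document}
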